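\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\K}{\mathbb{K}}

\begin{document}
\title[Riemannian foliations on contractible manifolds]{A fibration theorem for Riemannian foliations\\ on contractible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C12, 57R30, 57S15, 55P35}
\keywords{Riemannian foliation, basic manifold, equivariant cohomology, contractible, aspherical}

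\begin{abstract}
We prove that every Riemannian foliation of a complete contractible manifold is given by a Riemannian submersion whose base and fibers are contractible. This was known only under additional topological or geometric hypotheses, and it was open even whether all leaves must be closed. The proof passes to the action of the orthogonal group on the basic manifold and computes its equivariant cohomology, rationally and at every prime, from a single stratum. As a consequence, Riemannian foliations of complete aspherical manifolds are developable, with aspherical, $\pi_1$-injective leaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a complete Riemannian manifold and let $\F$ be a Riemannian foliation of $M$. Near each point the leaves are the fibers of a Riemannian submersion, and $\F$ is called simple if one submersion serves for all of $M$. A foliation may fail to be simple because some leaf is not closed or because some leaf has holonomy. Both failures occur on $S^3$. It has been an open problem to decide whether either can occur when $M$ is contractible. Our main theorem (Theorem \ref{main}) shows that neither can. If $M$ is complete and contractible, then there is a diffeomorphism
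\[
M\cong B\times L,\qquad B\text{ and }L\text{ contractible},
\]
which carries the leaves to the sets $\{b\}\times L$, and the projection $M\to B$ is a Riemannian submersion. Nothing is assumed about the curvature, the topology of the leaves, or the number of holonomy types. To our knowledge the statement is new even when $M$ is diffeomorphic to $\R^n$, and even when all leaves are assumed to be closed.

We follow the strategy by which Br\"uning, Kamber and Richardson \cite{BKR} compute the basic index. They use Molino theory to replace the foliation by a manifold $\widehat W$ with an action of a compact Lie group $G$. They solve an equivariant problem there, splitting vector bundles along the strata according to the isotropy representations, and then return to the foliation. In our situation $\widehat W$ need not be compact, and a priori it could have infinitely many strata and infinitely generated homology. What contractibility provides is that the loop space of the Borel construction $X=EG\times_G\widehat W$ has the homotopy type of a finite-dimensional manifold. We show, by pushing characteristic classes forward from a minimal stratum, that $X$ is the classifying space of an isotropy torus (Theorem \ref{equivariant}). This forces the leaves to be closed and the holonomy to be trivial. Rational cohomology does not suffice for the argument (Example \ref{moore}), so we carry it out at every prime as well. The index formula of \cite{BKR} itself is not used.

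The closest earlier work is that of Florit, Goertsches, Lytchak and T\"oben \cite{FGLT}. They prove that a Riemannian foliation of a complete contractible manifold has at least one closed leaf, and that all leaves are closed if one closed leaf has finitely generated fundamental group. They obtain simplicity under further topological or geometric assumptions. We remove all of these hypotheses, and our proof does not depend on their results. For a recent criterion for closed leaves in terms of transverse curvature, see \cite{CR}.

Several of our tools have a history. The use of loop spaces to study fibrations of Euclidean space goes back to Borel and Serre \cite{BS}, and homotopy-theoretic methods for Riemannian foliations go back to Haefliger \cite{Ha} and Ghys \cite{Gh}; see also \cite{FGLT}, \cite{Ly}, \cite{LW}. Lemma \ref{mann} is a one-prime version of a theorem of Mann \cite{Ma}, and Lemma \ref{nilpotent} adapts an argument of Quillen \cite{Qu}. Our choice of $p$-adic coefficients is taken from Dwyer and Wilkerson \cite{DW}. In their language, Proposition \ref{iso} says that a certain $p$-compact group has trivial Weyl group, but we do not need their theory.

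Section \ref{prelim} recalls Molino theory and isolates the properties of the basic manifold that we use. Section \ref{finite} contains the finiteness statements that take the place of compactness. In Section \ref{stratum} we study a minimal stratum and the weight bundles over it. The equivariant theorem is proved in Section \ref{equivsec} and the fibration theorem in Section \ref{mainsec}. Section \ref{aspherical} treats aspherical manifolds, and the examples of Section \ref{examples} show the role of each hypothesis.

\section{Riemannian foliations and the basic manifold}\label{prelim}

\subsection{Basic definitions}

Manifolds are smooth, Hausdorff, second countable and without boundary. A foliation $\F$ of a Riemannian manifold $M$ is \textbf{Riemannian} if its leaves are locally the fibers of Riemannian submersions. It is \textbf{simple} if its leaves are the fibers of a Riemannian submersion of $M$ onto a manifold.

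Groups act on the left, and homology and cohomology are singular. For a compact Lie group $K$ we write $K^0$ for the identity component. For a $K$-space $Z$ we write $K_z$ for the isotropy group of $z$ and $Z_K=EK\times_KZ$ for the \textbf{Borel construction}, and we put $H_K^*(Z)=H^*(Z_K)$. A cyclic group of prime order has cohomology in arbitrarily high degrees, so
\begin{equation}\label{free}
\text{a group acting freely on a contractible manifold is torsion free.}
\end{equation}

\subsection{Molino theory}

Let $\F$ be a transversally oriented Riemannian foliation of codimension $q$ on a complete connected manifold $M$. Put $G=SO(q)$, and let $\mathrm{pr}:\widehat M\to M$ be the principal $G$-bundle of oriented orthonormal frames of the normal bundle $TM/T\F$. Parallel transport along the leaves defines the \textbf{lifted foliation} $\widehat\F$. Its leaves are permuted by $G$, and $\mathrm{pr}$ maps each of them onto a leaf of $\F$ as a covering.

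\begin{theorem}[Molino]\label{molino}
The leaf closures of $\widehat\F$ are the fibers of a smooth, locally trivial, $G$-equivariant fibration $\widehat\pi:\widehat M\to\widehat W$ onto a $G$-manifold. On each fiber $N$ there is a one-form $\theta$, with values in a Lie algebra $\mathfrak a$, which is pointwise surjective and satisfies
\[
\ker\theta=T\widehat\F|_N,\qquad d\theta+\tfrac12[\theta,\theta]=0 .
\]
\end{theorem}

See \cite[Chapters 4 and 5]{Mo}; the complete case is also reviewed in \cite{Li}. The manifold $\widehat W$ is called the \textbf{basic manifold}.

\subsection{Admissible fibrations}

\begin{definition}
Let $G$ be a compact connected Lie group, and let $P\to W$ be a $G$-equivariant smooth fiber bundle with connected base and connected fibers $N_w$. We call it \textbf{admissible} if $G$ acts freely on $P$ and $P/G$ is contractible. We call it \textbf{injective} if, for every $w\in W$, the group $G_w^0$ is a torus and its orbit maps in $N_w$ are injective on fundamental groups.
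\end{definition}

For an admissible fibration we put $X=W_G$. A closed subgroup $K\subset G_w$ determines the map $BK=EG/K\to X$ given by $[e]\mapsto[e,w]$.

\begin{lemma}\label{loop}
Let $P\to W$ be admissible.
\begin{enumerate}
\item The space $X$ is simply connected, and $N_w$ is weakly equivalent to $\Omega X$. In particular $\pi_1(N_w)$ is abelian.
\item The homotopy fiber of $BK\to X$ is weakly equivalent to the manifold $N_w/K$.
\item The local system $w\mapsto H_1(N_w;\Z)$ on $W$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $P_G\to X$ is a fiber bundle with connected fiber $N_w$. Since the action on $P$ is free, $P_G\simeq P/G$ is contractible, and (1) follows. The pullback of this bundle to $BK$ is $EG\times_KN_w\simeq N_w/K$, which gives (2). Its pullback to a fiber $W$ of $X\to BG$ is $P\to W$. The monodromy in (3) therefore factors through $\pi_1(X)=0$.
\end{proof}

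When $G_w^0$ is a torus with Lie algebra $\mathfrak g_w$, we identify $\pi_1(G_w^0)$ with the lattice $\Lambda_w=\ker(\exp)\subset\mathfrak g_w$. We write $o_w:\Lambda_w\to\pi_1(N_w)=H_1(N_w;\Z)$ for the homomorphism induced by an orbit map.

\begin{proposition}\label{transfer}
Let $\F$ be a Riemannian foliation of a complete contractible manifold $M$. Then $\widehat\pi:\widehat M\to\widehat W$ is admissible and injective. For each $w\in\widehat W$, the Lie algebra $\mathfrak a$ of the fiber $N_w$ is abelian, and there are
\begin{enumerate}
\item a homomorphism $h:\pi_1(N_w)\to\mathfrak a$ with dense image, and
\item an injective linear map $\iota:\mathfrak g_w\to\mathfrak a$ such that $h\circ o_w=\iota|_{\Lambda_w}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The normal bundle of $\F$ is orientable, so Theorem \ref{molino} applies. The fibration is admissible because $\widehat M/G=M$.

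Write $N=N_w$, and let $\mathcal A$ be the simply connected Lie group with Lie algebra $\mathfrak a$. The form $\theta$ integrates to a submersion $\delta:\widetilde N\to\mathcal A$ of the universal cover. This map is constant on the lifted leaves and equivariant for a homomorphism $h:\pi_1(N)\to\mathcal A$. The preimage in $\widetilde N$ of a dense leaf of $N$ is dense, and $\delta$ maps it into one coset of $\operatorname{im}h$. Hence the closure of that coset contains the open set $\delta(\widetilde N)$. A closed subgroup of $\mathcal A$ with nonempty interior is all of $\mathcal A$, so $\operatorname{im}h$ is dense. By Lemma \ref{loop} the group $\pi_1(N)$ is abelian, and therefore so is $\mathcal A$. Thus $\mathcal A=\mathfrak a$, the form $\theta$ is closed, and $h$ is its period homomorphism.

For $\xi\in\mathfrak g_w$ the fundamental vector field $\xi^*$ is tangent to $N$, and its flow preserves $\widehat\F$. If $V$ is a vector field on $N$ tangent to the leaves, then
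\[
V\bigl(\theta(\xi^*)\bigr)=d\theta(V,\xi^*)+\xi^*\bigl(\theta(V)\bigr)+\theta\bigl([V,\xi^*]\bigr)=0 .
\]
As $N$ has a dense leaf, $\theta(\xi^*)$ is a constant, which we call $\iota(\xi)$. If $\xi\neq0$, then $\xi^*$ is a nonzero vector in $\ker d\,\mathrm{pr}$ at every point. It is not tangent to $\widehat\F$, since $\mathrm{pr}$ is an immersion on the leaves. So $\iota$ is injective.

From $d\theta=0$ we obtain $\theta([\xi^*,\eta^*])=0$ for $\xi,\eta\in\mathfrak g_w$. Hence $\mathfrak g_w$ is abelian and $G_w^0$ is a torus. For $\xi\in\Lambda_w$, the period of $\theta$ on the loop $s\mapsto\exp(s\xi)x$, $0\le s\le1$, equals $\iota(\xi)$. This proves (2), and it shows that $o_w$ is injective.
\end{proof}

\section{Finiteness properties and equivariant theory}\label{finite}

\subsection{Coefficients}

We shall use each of the triples
\[
(R,\Bbbk,\K)=(\Q,\Q,\Q)\qquad\text{and}\qquad(R,\Bbbk,\K)=(\Z_p,\Fp,\Q_p),\quad p\text{ prime},
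\]
where $\Z_p$ is the ring of $p$-adic integers. Having fixed one of them, we put
\[
\cH^*(Z)=H^*(Z;R)\otimes_{\Z}\Q,\qquad\cH_K^*(Z)=\cH^*(Z_K).
\]
These are graded $\K$-algebras. For $R=\Z_p$ they need not agree with cohomology with coefficients in $\Q_p$. We say that $Z$ has \textbf{finite type} if every $H_i(Z;\Bbbk)$ is finite-dimensional, and that a connected space $Z$ is \textbf{$\cH$-acyclic} if $\cH^i(Z)=0$ for $i>0$.

\begin{lemma}\label{coeff}
Let $F$ be a space of finite type.
\begin{enumerate}
\item Each $H^i(F;R)$ is a finitely generated $R$-module.
\item If $F$ is a manifold, then $\sum(-1)^i\dim_\K\cH^i(F)=\sum(-1)^i\dim_\Bbbk H_i(F;\Bbbk)$.
\item Let $F\to E\to B$ be a fibration over a path connected base, with $\pi_1(B)$ acting trivially on $H^*(F;R)$. Then there is a multiplicative first quadrant spectral sequence
\[
E_2=\cH^*(B)\otimes_\K\cH^*(F)\ \Longrightarrow\ \cH^*(E).
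\]
\end{enumerate}
\end{lemma}

\begin{proof}
Only $R=\Z_p$ needs comment. The groups $H^i(F;\Z/p^j)$ are finite. Hence the $\varprojlim^1$ term vanishes, and $H^i=H^i(F;\Z_p)=\varprojlim H^i(F;\Z/p^j)$ is a compact $\Z_p$-module. The Bockstein sequence gives
\[
0\to H^i/pH^i\to H^i(F;\Fp)\to\ker\bigl(p:H^{i+1}\to H^{i+1}\bigr)\to0 .
\]
So $H^i/pH^i$ is finite, and (1) follows from Nakayama's lemma for compact modules. Taking the alternating sum of dimensions in these sequences gives (2). For (3), tensor the Serre spectral sequence with $\Q$. By (1), $H^i(F;R)$ is the sum of a free module of finite rank and a finite group, and the finite summand contributes only torsion to the $E_2$ term.
\end{proof}

\subsection{Loop spaces of finite dimension}

We use two classical theorems of Borel.

\smallskip
\noindent(B1) \cite[Theorem 7.11]{MM}. Let $A$ be a finite-dimensional, connected, graded commutative Hopf algebra over a perfect field. As an algebra, $A$ is a tensor product of algebras on one generator. In characteristic zero each factor is an exterior algebra on a generator of odd degree. In characteristic $p$ each factor is either of this kind, or is a polynomial algebra truncated at height $p^a$, $a\ge1$, whose generator has even degree if $p$ is odd.

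\smallskip
\noindent(B2) \cite[Th\'eor\`eme 13.1]{Bo}. Consider a multiplicative first quadrant spectral sequence over a field, with $E_2=E_2^{*,0}\otimes E_2^{0,*}$ and with $E_\infty$ equal to the ground field. If $E_2^{0,*}$ is an exterior algebra on finitely many generators of odd degree, then $E_2^{*,0}$ is a polynomial algebra on finitely many generators of even degree.

\begin{lemma}\label{hopf}
Let $N$ be a connected $n$-manifold that is weakly equivalent to a loop space. Then $\dim H_*(N;\Bbbk)\le2^n$. If $\sum(-1)^i\dim H_i(N;\Bbbk)=1$, then $N$ is $\Bbbk$-acyclic.
\end{lemma}

\begin{proof}
The homology $H_*(N;\Bbbk)$ is a connected cocommutative Hopf algebra that vanishes above degree $n$. Any finite subset lies in a finite-dimensional graded subcoalgebra. The subalgebra generated by this subcoalgebra is a Hopf subalgebra $A'$. It is finite-dimensional, because a product of more than $n$ elements of positive degree is zero.

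Apply (B1) to the dual of $A'$. If the factors have dimensions $h_1,\dots,h_r$, then the top degree is at least $\sum(h_i-1)$. Thus
\[
\dim A'=\prod h_i\le\prod2^{h_i-1}\le2^n .
\]
The finite subset was arbitrary, so the first assertion follows. Now (B1) applies to $H^*(N;\Bbbk)$ itself. Each nontrivial factor has Euler characteristic $0$ or $p^a>1$, which gives the second assertion.
\end{proof}

\begin{proposition}\label{polynomial}
For an admissible fibration $P\to W$, the spaces $N_w$, $X$ and $W$ have finite type, and $\cH^*(X)$ is a polynomial algebra over $\K$ on finitely many generators of even degree.
\end{proposition}

\begin{proof}
The fiber $N=N_w\simeq\Omega X$ has finite type by Lemma \ref{hopf}. Since $X$ is simply connected, the Serre spectral sequences of $N\to P_G\to X$ and $G\to EG\times W\to X$ show in turn that $X$ and $W$ have finite type. Lemma \ref{coeff}(3), applied to $N\times N$, gives the K\"unneth formula for $\cH^*(N\times N)$. So $\cH^*(N)$ is a finite-dimensional connected Hopf algebra over $\K$, and by (B1) it is an exterior algebra on generators of odd degree. Apply (B2) to the spectral sequence of Lemma \ref{coeff}(3) for $N\to P_G\to X$.
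\end{proof}

\subsection{Orders of isotropy groups}

By Smith theory, if a group of order $p$ acts smoothly on a manifold whose homology over $\Fp$ is finite-dimensional, then the homology of the fixed point set over $\Fp$ is finite-dimensional too \cite[Section VII.10]{Br}.

\begin{lemma}\label{mann}
Let a torus $S$ act smoothly on a manifold $W$ with $\dim H_*(W;\Fp)<\infty$. Then the power of $p$ dividing $|\pi_0(S_w)|$ is bounded independently of $w\in W$.
\end{lemma}

\begin{proof}
We use induction on the dimension. There are finitely many components, each of them invariant, so we may assume that $W$ is connected. Let $K$ be the kernel of the action. Then $|\pi_0(S_w)|$ divides $|\pi_0(K)|\cdot|\pi_0(S_w/K)|$, so we may also assume that the action is effective. In dimension zero there is then nothing to prove.

If $p$ divides $|\pi_0(S_w)|$, then the compact abelian group $S_w$ contains a subgroup $E$ of order $p$, and $w\in W^E$. The torus $S$ has only finitely many such subgroups. By Smith theory, each $W^E$ has finitely many components, and they have finite-dimensional homology over $\Fp$. These components are $S$-invariant submanifolds of smaller dimension than $W$, and the induction hypothesis applies to them.
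\end{proof}

\section{A minimal stratum and its weight bundles}\label{stratum}

Throughout this section and the next, $P\to W$ is admissible and injective. Choose $w_0\in W$ such that $m=\dim G_{w_0}$ is as large as possible, and put $T=G_{w_0}^0$. Let $Z$ be the connected component of $w_0$ in the set $\{w:\dim G_w=m\}$. We call $Z$ a \textbf{minimal stratum}. Note that we stratify by the dimension of the isotropy group only.

\subsection{The isotropy tori}

By the slice theorem \cite{Bre}, the orbit of a point $w\in Z$ has a neighborhood of the form $G\times_HV$, where $H=G_w$ and $V$ is a representation of $H$. The points of this neighborhood with $m$-dimensional isotropy form the subset $G\times_HV^{H^0}$. It follows that $Z$ is a closed submanifold of $W$. It is $G$-invariant because $G$ is connected. Moreover, the tori $T_w=G_w^0$ form a smooth bundle over $Z$, and $T_w$ fixes no nonzero vector in the fiber $\nu_w$ of the normal bundle $\nu$ of $Z$.

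\begin{lemma}\label{tori}
There are isomorphisms $\phi_w:T\to T_w$, depending smoothly on $w\in Z$, such that $\phi_{w_0}=\mathrm{id}$ and
\[
\phi_{gw}(t)=g\,\phi_w(t)\,g^{-1}\qquad(g\in G,\ t\in T).
\]
\end{lemma}

\begin{proof}
The lattices $\Lambda_w$ form a local system $\Lambda$ over $Z$. The maps $o_w$ define a morphism from $\Lambda$ to the local system $H_1(N_w;\Z)$. This morphism is injective by hypothesis, and its target is trivial by Lemma \ref{loop}(3). So $\Lambda\cong Z\times\Lambda_{w_0}$, and this trivialization determines the $\phi_w$. The connected group $G$ acts on the covering space $\Lambda\to Z$ by the adjoint action, and it must preserve each sheet. This is the stated identity.
\end{proof}

\subsection{Weight bundles}

Let $E\to Z$ be a complex $G$-vector bundle. The torus $T$ acts on each fiber $E_w$ through $\phi_w$, and by Lemma \ref{tori} this action commutes with that of $G$. Hence the weight spaces form $G$-subbundles over all of $Z$:
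\begin{equation}\label{weights}
E=\bigoplus_{\lambda}E_\lambda,\qquad\lambda\in\operatorname{Hom}(T,S^1).
\end{equation}
In the fine decomposition of \cite[Section 3.4]{BKR}, inequivalent isotropy representations may have to be grouped into one bundle. Lemma \ref{tori} shows that this does not happen for the representations of $T$.

Let $k:BT\to Z_G$ be the map determined by $w_0$. We identify $H^*(BT;\Z)$ with the symmetric algebra on the group of weights.

\begin{lemma}\label{onto}
The map $k^*:\cH^*_G(Z)\to\cH^*(BT)$ is surjective. The bundle $\nu$ has a $G$-invariant orientation, and its equivariant Euler class satisfies $k^*e(\nu)\neq0$ in $\cH^*(BT)$.
\end{lemma}

\begin{proof}
Apply (\ref{weights}) to $E=Z\times U$, where $U$ is a faithful complex representation of $G$. The equivariant first Chern classes satisfy $k^*c_1(E_\lambda)=(\operatorname{rank}E_\lambda)\,\lambda$. The weights of $T$ on $U$ span $H^2(BT;\Q)$, so $k^*$ is surjective.

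Next apply (\ref{weights}) to $\nu\otimes\mathbb C$. The zero weight does not occur. Choose $\xi$ in the Lie algebra of $T$ on which none of the occurring weights vanishes. As a real $G$-bundle, $\nu$ is isomorphic to the sum of the $(\nu\otimes\mathbb C)_\lambda$ with $\lambda(\xi)>0$. This orients $\nu$, and $k^*e(\nu)$ is a product of nonzero weights. If $\nu$ has rank zero, the product is $1$.
\end{proof}

\subsection{Nilpotent classes}

\begin{lemma}\label{nilpotent}
Every homogeneous element in the kernel of $k^*:\cH_G^*(Z)\to\cH^*(BT)$ is nilpotent.
\end{lemma}

\begin{proof}
After multiplication by a positive integer, the element comes from a class $y\in H_G^*(Z;R)$. As $H^*(BT;R)$ is torsion free, $k^*y=0$. The maps
\[
BT\xrightarrow{\,B\phi_w\,}BT_w\longrightarrow Z_G
\]
depend continuously on $w$, if a functorial model for universal bundles is used. They are all homotopic, since $Z$ is connected. So $y$ restricts to zero on $BT_w$ for every $w\in Z$.

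Let $S$ be a maximal torus of $G$, and let $y_S\in H_S^*(Z;R)$ be the image of $y$. We have $S_w^0\subset T_w$, so $y_S$ restricts to zero on $BS_w^0$. By the transfer for the finite covering $BS_w^0\to BS_w$, the class $|\pi_0(S_w)|\,y_S$ restricts to zero on $BS_w$.

There is a positive integer $a$, independent of $w$, such that $ay_S$ restricts to zero on $BS_w$. For $R=\Q$ we take $a=1$. For $R=\Z_p$ the integers prime to $p$ are units, and Lemma \ref{mann} supplies a power of $p$ that works. That lemma applies to $W$ by Proposition \ref{polynomial}.

Thus $ay_S$ vanishes on every $S$-orbit in $Z$, and hence on an invariant tubular neighborhood of every orbit. The metrizable space $Z/S$ has finite covering dimension $d$. So the covering by these neighborhoods has an invariant open refinement that consists of $d+1$ families of pairwise disjoint sets. Let $U_0,\dots,U_d$ be the unions of these families. Then $ay_S$ vanishes on each $U_i$, and it lifts to $H^*_S(Z,U_i;R)$. The product of these lifts lies in $H^*_S(Z,Z;R)=0$. Therefore $(ay_S)^{d+1}=0$.

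Finally, $\cH_G^*(Z)\to\cH_S^*(Z)$ is injective. Indeed, $Z_S\to Z_G$ is a bundle with fiber $G/S$. Pulling back, multiplying by the vertical Euler class and integrating over the fiber amounts to multiplication by $\chi(G/S)\neq0$. Hence $y^{d+1}=0$ in $\cH_G^*(Z)$.
\end{proof}

\section{The equivariant theorem}\label{equivsec}

Let $i:Z_G\to W_G=X$ be the inclusion, and put $j=i\circ k:BT\to X$. Since $Z$ is a closed submanifold with equivariantly oriented normal bundle, the Thom isomorphism and excision define a Gysin map $i_!:\cH_G^*(Z)\to\cH^*(X)$. It raises degrees by the rank of $\nu$, and it satisfies
\begin{equation}\label{gysin}
i^*i_!(z)=e(\nu)\,z,\qquad i_!(i^*y)=i_!(1)\,y .
\end{equation}

\begin{proposition}\label{iso}
For every choice of $R$, the map $j^*:\cH^*(X)\to\cH^*(BT)$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $A=\cH^*(X)$, $C=\cH^*(BT)$ and $e=k^*e(\nu)$. By Lemma \ref{onto}, $e\ne0$ and $k^*$ is surjective. By (\ref{gysin}) we have $j^*i_!(z)=e\cdot k^*z$. Consequently
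\[
i_!(1)\neq0\qquad\text{and}\qquad eC\subset j^*A .
\]

Suppose that $y\in A$ is homogeneous and $j^*y=0$. By Lemma \ref{nilpotent}, $i^*y^r=0$ for some $r\geq1$. Then $i_!(1)\,y^r=0$ by (\ref{gysin}). The algebra $A$ is a polynomial algebra by Proposition \ref{polynomial}, so it has no zero divisors, and $y=0$.

We may therefore regard $A$ as a subalgebra of $C$. It contains $e$, and $C\subset e^{-1}A$. As $A$ is Noetherian, $C$ is a finitely generated $A$-module. So $C$ is integral over $A$ and lies in the field of fractions of $A$. A polynomial algebra is integrally closed, and hence $C=A$.
\end{proof}

\begin{theorem}[Equivariant Theorem]\label{equivariant}
Let $P\to W$ be an admissible injective fibration, and let $T=G_{w_0}^0$ be an isotropy torus of maximal dimension. Then $N_{w_0}/T$ is contractible. Equivalently, $BT\to W_G$ is a weak equivalence.
\end{theorem}

\begin{proof}
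Write $N=N_{w_0}$ and $Y=N/T$. By Lemma \ref{loop}(2), $Y$ is the homotopy fiber of $j$. It has finite type for every $\Bbbk$, by the spectral sequence of $N\to N_T\to BT$. We proceed in four steps.

\emph{Step 1: $Y$ is $\cH$-acyclic for every $R$.} Suppose not, and let $r>0$ be the smallest degree with $\cH^r(Y)\neq0$. The spectral sequence of Lemma \ref{coeff}(3) yields an exact sequence
\[
\cH^r(X)\xrightarrow{j^*}\cH^r(BT)\to\cH^r(Y)\to\cH^{r+1}(X)\xrightarrow{j^*}\cH^{r+1}(BT).
\]
By Proposition \ref{iso} the middle term is zero, which is a contradiction.

\emph{Step 2: the fundamental group.} The group $D=\pi_1(Y)$ is a quotient of $\pi_1(N)$, so it is abelian and equals $H_1(Y;\Z)$. Step 1 with $R=\Q$ shows that $D$ is a torsion group. Now fix a prime $p$. By Step 1 and Lemma \ref{coeff}(1), the group $H^2(Y;\Z_p)$ is finite. By the universal coefficient theorem it contains
\[
\operatorname{Ext}(D,\Z_p)\cong\operatorname{Hom}(D,\Q_p/\Z_p),
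\]
which is the character group of the $p$-primary part $D_p$ of $D$. Hence $D_p$ is finite.

It follows that $K(D,1)$ is $\cH$-acyclic for every $R$. For $R=\Q$ this holds because $D$ is a torsion group. For $R=\Z_p$, write $D=D_p\times D'$. The reduced integral homology of $D'$ is torsion prime to $p$. Therefore $H^*(D;\Z_p)=H^*(D_p;\Z_p)$, and this is annihilated by $|D_p|$ in positive degrees.

\emph{Step 3: the universal cover.} Since $\pi_1(T)\to\pi_1(N)$ is injective, the projection $N\to Y$ induces isomorphisms on $\pi_r$ for all $r\ge2$. It thus lifts to a homotopy equivalence $\widetilde N\to\widetilde Y$ of universal covers, equivariant for the surjection $\pi_1(N)\to D$. The manifold $N$ is an $H$-space, so its deck transformations are homotopic to the identity of $\widetilde N$. Hence $D$ acts trivially on $H^*(\widetilde Y;R)$.

Furthermore, $\widetilde Y\simeq\widetilde N$ is weakly equivalent to the loop space of the $2$-connected cover of $X$. By Lemma \ref{hopf} it has finite type. We may now apply Lemma \ref{coeff}(3) to $\widetilde Y\to Y\to K(D,1)$. Steps 1 and 2 show that $\widetilde Y$ is $\cH$-acyclic for every $R$.

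\emph{Step 4: conclusion.} By Lemma \ref{coeff}(2), the Euler characteristic of $\widetilde Y$ over $\Bbbk$ is $1$. By Lemma \ref{hopf}, $\widetilde Y$ is acyclic over $\Q$ and over every $\Fp$. Its reduced integral homology groups are then torsion groups with no elements of prime order, so they vanish. Being simply connected, $\widetilde Y$ is contractible. The torsion group $D$ acts freely on it, so $D$ is trivial by (\ref{free}). Thus $Y=\widetilde Y$ is contractible.
\end{proof}

\section{The fibration theorem}\label{mainsec}

\begin{theorem}[Fibration Theorem for Riemannian foliations]\label{main}
Let $\F$ be a Riemannian foliation of a complete contractible Riemannian manifold $M$. Then
\begin{enumerate}
\item every leaf is closed and contractible;
\item the leaf space $B=M/\F$ is a complete contractible Riemannian manifold, and $M\to B$ is a Riemannian submersion;
\item $M\to B$ is a trivial smooth fiber bundle.
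\end{enumerate}
In particular, $\F$ is simple.
\end{theorem}

\begin{proof}
By Proposition \ref{transfer}, Theorem \ref{equivariant} applies to $\widehat\pi:\widehat M\to\widehat W$. Let $T=G_{w_0}^0$ be an isotropy torus of maximal dimension, and put $N=N_{w_0}$. Then $N/T$ is contractible, so $o_{w_0}:\Lambda_{w_0}\to\pi_1(N)$ is surjective. In the notation of Proposition \ref{transfer},
\[
h\bigl(\pi_1(N)\bigr)=\iota(\Lambda_{w_0}).
\]
The left side is dense in the vector space $\mathfrak a$. The right side is the image of a lattice under an injective linear map, so it is discrete. Hence $\mathfrak a=0$.

It follows that $N$ is a single leaf of $\widehat\F$. Since $\iota$ is injective, $T$ is trivial, and so $N=N/T$ is contractible. All fibers of $\widehat\pi$ are diffeomorphic, so each $N_w$ is a contractible leaf of $\widehat\F$. By the choice of $T$, every isotropy group $G_w$ is finite. It acts freely on $N_w$, so it is trivial by (\ref{free}).

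Thus $G$ acts freely on $\widehat W$, and $B=\widehat W/G$ is a manifold. The map $\widehat\pi$ descends to a smooth map $M=\widehat M/G\to B$. Over the domain of a local section of $\widehat W\to B$, this map is isomorphic to the restriction of $\widehat\pi$ to the image of that section. It is therefore a fiber bundle. Its fibers $\mathrm{pr}(N_w)\cong N_w$ are the leaves of $\F$, which proves (1).

The transverse metric is invariant along the leaves, and these are connected, so it descends to $B$. This makes $M\to B$ a Riemannian submersion. Geodesics of $B$ lift to horizontal geodesics of $M$, so $B$ is complete. The fiber and the total space are contractible, and hence so is $B$. This proves (2). Since $M$ is complete, paths in $B$ have horizontal lifts. Lifting the paths of a smooth contraction of $B$ gives the trivialization in (3).
\end{proof}

\section{Foliations of aspherical manifolds}\label{aspherical}

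A connected manifold is \textbf{aspherical} if its universal cover is contractible.

\begin{corollary}\label{asph}
Let $\F$ be a Riemannian foliation of a complete aspherical manifold $M$, and let $\Gamma=\pi_1(M)$.
\begin{enumerate}
\item The foliation is developable. More precisely, its lift to $\widetilde M$ is given by a Riemannian submersion $\widetilde M\to B$ onto a complete contractible manifold, and this submersion is equivariant for a homomorphism $\rho:\Gamma\to\operatorname{Isom}(B)$.
\item Every leaf is aspherical, and its fundamental group injects into $\Gamma$.
\item If all leaves are closed, then $\rho(\Gamma)$ is discrete, and $M/\F=B/\rho(\Gamma)$ is an orbifold covered by a contractible manifold.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the lifted foliation of $\widetilde M$. Deck transformations permute its leaves isometrically, which gives (1). The leaf of $\F$ corresponding to $b\in B$ is the quotient of the contractible fiber over $b$ by the stabilizer of $b$ in $\Gamma$, which gives (2).

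If all leaves are closed, then the orbits of $\Gamma$ in $B$ are closed and countable. They are thus also the orbits of the closure of $\rho(\Gamma)$, which is a Lie group. The identity component of that group has connected countable orbits, so it is trivial. Hence $\rho(\Gamma)$ is discrete, and (3) follows.
\end{proof}

\section{Examples}\label{examples}

The first example shows that the hypotheses of Theorem \ref{main} are needed.

\begin{example}
Remove the ray $\{0\}\times[0,\infty)$ from the Euclidean plane, and foliate what remains by horizontal lines and half-lines. The manifold is contractible but not complete, and the leaf space is not Hausdorff.

An irrational linear flow on $S^3$ gives a Riemannian foliation of a complete simply connected manifold with leaves that are not closed.

Let $\Sigma$ be the Poincar\'e homology sphere with one point removed, equipped with a complete metric. Let $M$ be the flat $\R^3$-bundle over $\Sigma$ defined by the icosahedral representation of $\pi_1(\Sigma)$ in $SO(3)$, with its locally product metric. Then $M$ is complete and $\Z$-acyclic, and its horizontal foliation is Riemannian. The zero section is a leaf with holonomy group $A_5$.
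\end{example}

The next example explains why the proof has to be carried out at every prime.

\begin{example}\label{moore}
Let $X_p$ be the homotopy fiber of the localization map $BS^3\to BS^3[1/p]$. Then $\Omega X_p$ is the homotopy fiber of $S^3\to S^3[1/p]$. It is simply connected, its homotopy groups are $p$-primary torsion, and it has the $\Fp$-homology of $S^3$. Its only nonzero reduced integral homology group is therefore $H_2=\Q_p/\Z_p$. So $\Omega X_p$ has the homotopy type of a countable $3$-dimensional complex, and hence of an open manifold.

Thus $X_p$ is simply connected and rationally acyclic, and its loop space is equivalent to a manifold, yet $X_p$ is not contractible. With $R=\Z_p$ we have $\cH^*(X_p)=\Q_p[x]$, where $x$ has degree $4$. It is Proposition \ref{iso} that prevents $X_p$ from being the Borel construction of the basic manifold.
\end{example}

Injectivity, which we obtained from the periods of $\theta$, cannot be dropped from Theorem \ref{equivariant}.

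\begin{example}
The group $G=SO(3)$ acts smoothly and without fixed points on some Euclidean space $W$ \cite{CM}. With the diagonal action, the projection $G\times W\to W$ is admissible, and every $G_w^0$ is a torus of dimension at most one. Here $N_w/G_w^0$ is $S^2$ or $SO(3)$, and it is never contractible.
\end{example}

Finally, the conclusion of Theorem \ref{main} cannot be strengthened to say that the base and the leaves are Euclidean spaces.

\begin{example}
Any contractible manifolds $B$ and $L$ occur, by taking a product of complete metrics. If both are copies of the Whitehead manifold, then $B\times L$ is diffeomorphic to $\R^6$ \cite{St}. So $\R^6$, with a suitable complete metric, has a Riemannian foliation for which neither the leaves nor the leaf space are homeomorphic to $\R^3$.
\end{example}

\end{document}
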